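\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\def\Oh{\mathcal{O}}
\def\Gh{\mathcal{G}}
\def\Hh{\mathcal{H}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\Kcyc{K^{\operatorname{cyc}}}
\def\Lcyc{L^{\operatorname{cyc}}}
\def\Gal{\operatorname{Gal}}
\def\Cl{\operatorname{Cl}}
\def\Tw{\operatorname{Tw}}
\def\Tor{\operatorname{Tor}}
\def\cores{\operatorname{cores}}
\def\rk{\operatorname{rk}}
\def\ord{\operatorname{ord}}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{cor}[lemma]{Corollary}

\title{Non-commutative twists of units by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of a theorem of Hornbostel and Kings: in a
pro-$p$ Lie tower over a number field $K$ with vanishing $\mu$-invariant,
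the twists of norm compatible units have finite index in
$H^1(\Oh_K[1/S],T(j))$ for large $j$. We write the cocycles as the
solutions of one linear system over the Iwasawa algebra, and solve it.
The proof needs no spectral sequence and no Iwasawa cohomology in degree
two. It also shows that the same $r_2(K)$ systems of units serve for every
representation $T$ of the tower.
\end{abstract}

\section*{Introduction}

Units in towers of number fields should account for far more Galois
cohomology than that of $\Z_p(1)$. Let $T$ be a lattice in the $p$-adic
realization of a motive over $K$, and let $K_n=K(T/p^n,\mu_{p^n})$. Cup
product followed by corestriction defines a twisting map
\[
\bigl(\varprojlim_n \Oh_{K_n}[1/S]^*\otimes\Z_p\bigr)\otimes T(j-1)
\longrightarrow H^1(\Oh_K[1/S],T(j)).
\]
The conjectures on zeta elements of Kato \cite{Ka1} and Huber--Kings
\cite{HuK} lead one to expect that its cokernel is finite for large $j$.

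Soul\'e studied this map for abelian towers, coming from Tate motives
\cite{So1} and from CM elliptic curves \cite{So2}. Hornbostel and Kings
\cite[Theorem 1.7.1]{HoK} proved the expected finiteness for pro-$p$
towers, abelian or not, when the Iwasawa $\mu$-invariant vanishes. They
descend to $K$ in two steps, through the cyclotomic tower. A spectral
sequence bounds the obstruction at each step by a $\Tor$ group of the second
Iwasawa cohomology. These groups are controlled by finiteness theorems of
Coates and Sujatha \cite{CS} and by the structure theory of Iwasawa
modules. Later work on such descent questions, for instance
\cite[1.6.5]{FK}, \cite{Ka2} and \cite[\S\S3--4]{Li}, also goes through the
second Iwasawa cohomology. We know of no proof that avoids it.

The purpose of this note is to construct the required units directly. A
presentation of the maximal pro-$p$ Galois group with restricted
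ramification identifies the cocycles, for all coefficient modules at once,
with the solutions of a system
\[
Aw'+Bw''=0
\]
over the Iwasawa algebra $\Lambda$. Counting units shows that, when $\mu=0$,
the square matrix $A$ can be chosen non-singular modulo $p$ on the
cyclotomic tower. Clearing denominators in $A^{-1}B$ then gives solutions in
$\Lambda$, and these are the units. Their twists give all solutions in $T(j)$
up to finite index, unless one of two determinants vanishes. So there is no
descent and no obstruction group to estimate. Besides Kummer theory and class
field theory, we quote only Shafarevich's bound on the number of relations,
Lazard's theorem that Iwasawa algebras are noetherian, Nakayama's lemma and
the Weierstrass preparation theorem. The result, Theorem \ref{main}, is
somewhat stronger than the original: the units do not depend on $T$ or $j$,
and the number of exceptional $j\in\Z$ is at most a constant times $\rk T$.

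The individual devices are known. The matrix of the system is the Jacobian
of Fox \cite{Fo}, which underlies the work of Nguyen Quang Do \cite{Ng} and
Jannsen \cite{Ja2} on Iwasawa modules. Lemma \ref{rank} is a matrix form of
the classical cohomological criterion for $\mu=0$
\cite[Ch.~XI, \S3]{NSW}. Lemma \ref{ore} and its proof are the Ore argument
of Venjakob \cite{Ve} and of \cite[\S2]{CFKSV}. Lemma \ref{det} uses the
determinants of \cite[\S3]{CFKSV} and is a simple instance of the twisting
lemma, for which see \cite{JOZ}. Our contribution is to combine them into a
proof of the theorem.

The hypothesis that the tower is pro-$p$ is not repeated in the statement of
\cite[Theorem 1.7.1]{HoK}, but it is part of that result. It is assumed in
their Proposition 1.6.1, from which their proof starts, and it is invoked
again at the end of that proof. Corollary \ref{general} treats arbitrary
towers, with the $\mu$-condition placed on a finite layer over which the
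tower is pro-$p$. We do not prove the statement for arbitrary towers with the
$\mu$-condition on $K$ alone. Appendix \ref{appB} shows that it would imply
cases of a conjecture of Jannsen which, as far as we know, are open.

\section{Twisting and linear equations}

This section contains the complete proof of the theorem.

\subsection{The twisting map}\label{setup}

Let $p$ be an odd prime, $K$ a number field and $S$ a finite set of primes of
$\Oh_K$ containing those above $p$. Let $G_S$ be the Galois group of the
maximal extension $K_S/K$ unramified outside $S$ and infinity. We write
$H^i(W)$ for $H^i(\Oh_K[1/S],W)$, computed as continuous cohomology of $G_S$,
and $Z^1(W)$ for the group of continuous $1$-cocycles.

Fix a tower $K_\infty=\bigcup_nK_n\subset K_S$ of finite Galois extensions of
$K$. We assume that $K_\infty$ contains $\Kcyc:=K(\mu_{p^\infty})$ and that
$\Gh:=\Gal(K_\infty/K)$ is a $p$-adic Lie group. Put
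\[
\Hh:=\Gal(K_\infty/\Kcyc),\qquad \Gamma:=\Gh/\Hh,\qquad
\Lambda:=\Z_p[[\Gh]],
\]
and let $\chi$ be the cyclotomic character. A \emph{lattice} is a free
$\Z_p$-module $T$ of finite rank with a continuous action of $\Gh$, and
$V:=T\otimes\Q_p$. In \cite{HoK} one starts with $T$ and takes
$K_n=K(T/p^n,\mu_{p^n})$.

The group $G_S$ acts on $\Lambda$ by left multiplication. Kummer theory and
Shapiro's lemma identify the norm compatible units with a cohomology group:
\begin{equation}\label{units}
U:=\varprojlim_n\Oh_{K_n}[1/S]^*\otimes\Z_p\cong H^1(\Lambda(1)).
\end{equation}

\begin{defn}\label{deftw}
For $t\in T(j-1)$ let $\phi_t:\Lambda(1)\to T(j)$ be the equivariant map
$\lambda\otimes\zeta\mapsto\lambda t\otimes\zeta$. The twisting map is
\[
\Tw:U\otimes_{\Z_p}T(j-1)\longrightarrow H^1(T(j)),\qquad
u\otimes t\mapsto(\phi_t)_*u.
\]
\end{defn}

This is the map of \cite[\S1.4]{HoK}; see appendix \ref{appA}. Fix a basis
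$\zeta$ of $\Z_p(1)$. Then $g\mapsto\chi(g)g\otimes\zeta$ defines an
equivariant isomorphism $\Lambda\cong\Lambda(1)$, which turns $\phi_t$ into
$\lambda\mapsto\lambda w$ with $w=t\otimes\zeta\in T(j)$. Hence
$U\cong H^1(\Lambda)$, and for $c\in Z^1(\Lambda)$ we have
\begin{equation}\label{twcocycle}
\Tw([c]\otimes t)=[\,\sigma\mapsto c(\sigma)w\,].
\end{equation}

\emph{For the rest of section 1 we assume that $\Gh$ is a pro-$p$ group.}
Then $\mu_p\subset K$, the field $K$ is totally imaginary of degree $2r_2$,
and $\Gamma\cong\Z_p$. Put $m:=r_2+1$. Choose $\gamma\in\Gh$ whose image
generates $\Gamma$, and identify $\Z_p[[\Gamma]]$ with $\Z_p[[X]]$ by
$\gamma\mapsto1+X$. A bar denotes the reduction map
\[
\Lambda\longrightarrow\Omega:=\F_p[[\Gamma]]=\F_p[[X]].
\]

\subsection{Cocycles as solutions of a linear system}

Let $\Pi$ be the maximal pro-$p$ quotient of $G_S$. We use Shafarevich's
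bound \cite{Sh} in the following form: $\Pi$ has a finite pro-$p$
presentation
\begin{equation}\label{pres}
\Pi=\langle x_1,\dots,x_d\mid y_1,\dots,y_e\rangle
\qquad\text{with}\qquad d=e+m.
\end{equation}
Indeed, a minimal presentation has $d=\dim H^1(\F_p)$ generators and at most
$\dim H^2(\F_p)$ relations \cite[Ch.~III, \S9]{NSW}. Tate's Euler
characteristic formula \cite[(8.7.4)]{NSW} gives $\dim H^2(\F_p)=d-m$, and
trivial relations may be added.

\begin{lemma}\label{fox}
There is an $e\times d$ matrix $D$ over $\Lambda$ such that, for every
profinite left $\Lambda$-module $W$, evaluation at $x_1,\dots,x_d$ gives an
isomorphism
\[
Z^1(W)\cong\{w\in W^d: Dw=0\}.
\]
\end{lemma}

\begin{proof}
A cocycle is the same as a continuous homomorphism $G_S\to W\rtimes\Gh$
lifting $G_S\to\Gh$. The target is pro-$p$, so every cocycle factors through
$\Pi$. Let $\Phi$ be the free pro-$p$ group on the $x_i$. By the same
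description, for each $w\in W^d$ there is a unique cocycle $c_w:\Phi\to W$
with $c_w(x_i)=w_i$, and it factors through $\Pi$ if and only if
$c_w(y_k)=0$ for all $k$. Let $\partial_i:\Phi\to\Lambda$ be the cocycle
with $\partial_i(x_l)=\delta_{il}$. Uniqueness gives
$c_w(x)=\sum_i\partial_i(x)w_i$, so we can take $D=(\partial_iy_k)_{k,i}$.
\end{proof}

\subsection{The rank of the system}

Write $\Lcyc$ for the maximal unramified abelian pro-$p$ extension of $\Kcyc$
that is completely split at the primes above $p$. The arithmetic hypothesis
of the theorem is
\begin{equation}\tag{$\mu$}
\Gal(\Lcyc/\Kcyc)\text{ is a finitely generated $\Z_p$-module.}
\end{equation}
It is used only in the next lemma.

\begin{lemma}\label{rank}
If $(\mu)$ holds, then $\bar D$ has rank $e$ over $\F_p((X))$.
\end{lemma}

\begin{proof}
Let $k_n\subset\Kcyc$ be the extension of $K$ of degree $p^n$. Put
$R_n:=\Oh_{k_n}[1/S]$ and $\Omega_n:=\Omega/X^{p^n}=\F_p[\Gal(k_n/K)]$.
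Since $\mu_p\subset K$, Shapiro's lemma and Kummer theory give an exact
sequence
\[
0\to R_n^*/p\to H^1(\Omega_n)\to\Cl(R_n)[p]\to0.
\]
By the unit theorem the first term has dimension $r_2p^n+\#S_n$, where $S_n$
is the set of primes of $k_n$ above $S$. The numbers $\#S_n$ are bounded,
because every prime is finitely decomposed in $\Kcyc$.

The last term has the same dimension as $\Cl(R_n)/p$. The class field of
$\Cl(R_n)/p$ is unramified over $k_n$ and split above $p$, so it lies in
$\Lcyc$. For large $n$ it is linearly disjoint from $\Kcyc$ over $k_n$,
because $\Kcyc/k_n$ is then totally ramified above $p$. Thus $\Cl(R_n)/p$ is
a quotient of $\Gal(\Lcyc/\Kcyc)$, and its dimension is bounded by $(\mu)$.
The coboundaries have dimension at most $p^n$, so
\[
\dim Z^1(\Omega_n)\le mp^n+O(1).
\]

Now let $e'$ be the rank of $\bar D$. Putting $\bar D$ in diagonal form over
the discrete valuation ring $\Omega$, we see that its kernel on $\Omega_n^d$
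has dimension at least $(d-e')p^n$. By Lemma \ref{fox} this kernel is
$Z^1(\Omega_n)$. Hence $d-e'\le m$, that is, $e'\ge e$.
\end{proof}

\subsection{Clearing denominators}

The next lemma is the only place where we need $\Gh$ to be a Lie group.

\begin{lemma}\label{ore}
Let $A\in\Lambda^{e\times e}$ with $\det\bar A\neq0$, and let
$B\in\Lambda^{e\times m}$. Then there are $C\in\Lambda^{e\times m}$ and
$s\in\Lambda$ with $\bar s\neq0$ such that $AC=Bs$.
\end{lemma}

\begin{proof}
The ring $\Z_p[[\Hh]]$ is local, and it is left and right noetherian because
$\Hh$ is a compact $p$-adic Lie group \cite[V.2.2.4]{La}. Let
$\mathfrak m$ be its maximal ideal, so that
$\Lambda/\Lambda\mathfrak m=\Omega$. Consider the compact right
$\Lambda$-module $M:=\Lambda^{e\times m}/A\Lambda^{e\times m}$. The quotient
\[
M/M\mathfrak m=\Omega^{e\times m}/\bar A\,\Omega^{e\times m}
\]
is finite. By the topological Nakayama lemma \cite[(5.2.18)]{NSW}, $M$ is
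finitely generated over $\Z_p[[\Hh]]$, hence noetherian. So one of the
elements $B,B\gamma,B\gamma^2,\dots$ of $M$ is a $\Z_p[[\Hh]]$-linear
combination of the preceding ones. This says that
$Bs\in A\Lambda^{e\times m}$ for an element
\[
s=\gamma^n-\sum_{k<n}\gamma^kh_k,\qquad h_k\in\Z_p[[\Hh]].
\]
As $\bar h_k\in\F_p$, the reduction $\bar s$ is a monic polynomial in $X$.
\end{proof}

\subsection{Determinants of Tate twists}

\begin{lemma}\label{det}
Let $A\in\Lambda^{n\times n}$ with $\det\bar A\neq0$, and let $T$ be a
lattice of rank $r$. Then $A$ acts on $T(j)^n$ with non-zero determinant for
all but at most $r\cdot\ord_X(\det\bar A)$ integers $j$.
\end{lemma}

\begin{proof}
Let $\Gh$ act diagonally on $\mathbb T:=T\otimes\Z_p[[\Gamma]]$, which is
free of rank $r$ over $\Z_p[[X]]$. Let $f\in\Z_p[[X]]$ be the determinant of
$A$ on $\mathbb T^n$. The substitution $X\mapsto\chi(\gamma)^j-1$ turns
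$\mathbb T$ into $T(j)$, so the determinant on $T(j)^n$ is
$f(\chi(\gamma)^j-1)$.

Since $\Gh$ is pro-$p$, the module $T/p$ has a filtration with $r$ graded
pieces $\F_p$. Hence $\mathbb T/p$ has a filtration with $r$ graded pieces
$\Omega$, and
\[
f\equiv(\det\bar A)^r\pmod p.
\]
By the Weierstrass preparation theorem, $f$ has at most
$r\cdot\ord_X(\det\bar A)$ zeros in $p\Z_p$. The numbers
$\chi(\gamma)^j-1$ are distinct elements of $p\Z_p$.
\end{proof}

\subsection{The twists of units have finite index}

\begin{thm}\label{main}
Suppose that $\Gh$ is pro-$p$ and that $(\mu)$ holds. Then there are norm
compatible units $u_1,\dots,u_m\in U$ and an integer $N$ with the following
property. For every lattice $T$, and all but at most $N\cdot\rk T$ integers
$j$, the map
\[
T(j-1)^m\longrightarrow H^1(\Oh_K[1/S],T(j)),\qquad
(t_i)\mapsto\sum_i\Tw(u_i\otimes t_i)
\]
has finite cokernel. In particular, for each $T$ there is a $J$ such that
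for all $j\ge J$ the twisting map has finite cokernel, and the twists of
units span $H^1(\Oh_K[1/S],V(j))$.
\end{thm}

\begin{proof}
By Lemma \ref{rank} we can order the generators so that $D=(A\mid B)$, where
$A$ is square and $\det\bar A\neq0$. Choose $C$ and $s$ as in Lemma
\ref{ore}, and form the $d\times m$ matrix
\[
P:=\begin{pmatrix}-C\\ s\cdot1_m\end{pmatrix}.
\]
Then $DP=-AC+Bs=0$. By Lemma \ref{fox} the columns of $P$ are cocycles with
values in $\Lambda$. Let $u_1,\dots,u_m\in H^1(\Lambda)\cong U$ be their
classes. By (\ref{twcocycle}), the map in the theorem is the composite
\[
T(j-1)^m\cong T(j)^m\xrightarrow{\ P\ }Z^1(T(j))\twoheadrightarrow H^1(T(j)).
\]

Put $N:=\ord_X(\bar s\det\bar A)$. By Lemma \ref{det}, for all but at most
$N\cdot\rk T$ integers $j$, both $A$ on $T(j)^e$ and $s$ on $T(j)$ have
non-zero determinant. Fix such a $j$. As $A$ is injective on $T(j)^e$, a
solution of $Aw'+Bw''=0$ is determined by $w''$. So $(w',w'')\mapsto w''$
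embeds $Z^1(T(j))$ in $T(j)^m$. This embedding carries the image of $P$ onto
$(sT(j))^m$, which has finite index in $T(j)^m$.
\end{proof}

\noindent{\bf Remark:} The proof shows that, for these $j$, the order of the
cokernel divides $[T(j):sT(j)]^m$.

\medskip
\noindent{\bf Example:} Let $p$ be regular, $K=\Q(\mu_p)$ and $S=\{p\}$. The
Kummer sequence gives $d=m$, so $e=0$ and there are no equations. We can take
$s=1$, and the twisting map is surjective for every $j$.

\section{Complements}

We first pass to towers that are not pro-$p$, and then reduce the number of
units.

\subsection{Arbitrary towers}

\begin{cor}\label{general}
Let $K_\infty/K$ be any tower as in section \ref{setup}. Suppose that
$(\mu)$ holds for some finite extension $F$ of $K$ in $K_\infty$ such that
$\Gal(K_\infty/F)$ is pro-$p$. Then for every lattice $T$ the twisting map
over $K$ has finite cokernel for all but finitely many $j\in\Z$.
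\end{cor}

\begin{proof}
The group $U$ is the same for $K$ and for $F$. Formula (\ref{cup}) below
gives $\Tw_K=\cores_{F/K}\circ\Tw_F$. The cokernel of $\cores_{F/K}$ on
$H^1$ is a finitely generated $\Z_p$-module killed by $[F:K]$, so it is
finite. Now apply Theorem \ref{main} over $F$.
\end{proof}

\noindent{\bf Remark:} For the tower attached to $T$, the extension
$K_\infty/K(T/p,\mu_p)$ is always pro-$p$. If $\Hh$ is pro-$p$, one can take
$F=K(\mu_p)$, and $(\mu)$ for $F$ is the same condition as $(\mu)$ for $K$.
The corollary applies in particular to $T=H^i(\bar Y,\Z_p)$ modulo torsion,
for $Y$ smooth and projective over $\Oh_K[1/S]$. This is the geometric case
considered in \cite{HoK}.

\subsection{The number of units}

One of the $m=r_2+1$ units only accounts for the coboundaries.

\begin{prop}
In Theorem \ref{main} the units can be chosen so that, for every lattice $T$
and all but finitely many $j$, twisting $u_1,\dots,u_{r_2}$ gives an
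isomorphism
\[
V(j-1)^{r_2}\cong H^1(\Oh_K[1/S],V(j)).
\]
\end{prop}

\begin{proof}
Number the generators so that $x_d$ has non-trivial image in $\Gamma$. The
coboundary $\sigma\mapsto\bar\sigma-1$ shows that
$\sum_i\bar D_{ki}(\bar x_i-1)=0$ for all $k$. So the last column of $\bar D$
depends linearly on the others, and we can choose the columns of $A$ among
the first $d-1$.

By Lemma \ref{det}, for almost all $j$ the matrix $A$ is bijective on
$V(j)^e$, and $s$ and $x_d-1$ are bijective on $V(j)$. The proof of the
theorem then shows that $P:V(j)^m\to Z^1(V(j))$ is bijective. Every
cohomology class contains exactly one cocycle vanishing at $x_d$. The cocycle
$Pw$ takes the value $sw_m$ at $x_d$, so it vanishes there if and only if
$w_m=0$.
\end{proof}

\appendix

\section{The twisting map at finite level}\label{appA}

We recall the standard identification (\ref{units}) and compare Definition
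\ref{deftw} with the description by cup products.

Let $G_n:=\Gal(K_n/K)$. Since the class group of $K_n$ is finite, Kummer
theory gives
$\Oh_{K_n}[1/S]^*\otimes\Z_p\cong H^1(\Oh_{K_n}[1/S],\Z_p(1))$. Shapiro's
isomorphism from this group to $H^1(\Z_p[G_n](1))$ is
$\cores_{K_n/K}\circ\,\iota_*$, where $\iota(\zeta)=1\otimes\zeta$. It turns
the norm maps into the maps induced by $G_{n+1}\to G_n$. Continuous $H^1$
commutes with inverse limits of profinite modules, and (\ref{units}) follows.

Let $u=(u_n)\in U$ and $t\in T(j-1)$. Given $k$, take $n$ so large that
$\Gal(K_\infty/K_n)$ acts trivially on $T(j-1)/p^k$. Then $\phi_t$ modulo
$p^k$ factors through $\Z_p[G_n](1)$, and $\phi_t\circ\iota$ is the map
$\zeta\mapsto t\otimes\zeta$. As $(\phi_t)_*$ commutes with corestriction, we
obtain
\begin{equation}\label{cup}
\Tw(u\otimes t)=\cores_{K_n/K}(u_n\cup t)\qquad\text{in }H^1(T(j)/p^k).
\end{equation}
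This is the twisting map as described in \cite[\S\S1.3--1.4]{HoK}.

\section{The role of the pro-$p$ hypothesis}\label{appB}

Nothing above depends on this appendix. Condition $(\mu)$ holds for $K=\Q$ by
\cite{FW}. Suppose that this sufficed, with no hypothesis on $\Gh$, to make
the cokernel of the twisting map finite for large $j$. Let $E/\Q$ be a CM
elliptic curve with good reduction outside $S$. Let $F/\Q$ be any finite
Galois extension, unramified outside $S$, that contains the CM field and
$\Q(E[p])$. Put $V:=V_pE$. We show that then
\[
H^2(\Oh_F[1/S],V(j))=0\qquad\text{for }j\gg0.
\]
This is a case of Jannsen's conjecture \cite{Ja1}, and we are not aware of a
proof for general $F$.

The tower attached to $\operatorname{Ind}_F^{\Q}T_pE$ is $F(E[p^\infty])$.
Its Iwasawa algebra over $\Q$ is free of finite rank over its Iwasawa algebra
over $F$. So by Shapiro's lemma the supposed statement implies that the
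twisting map over $F$ spans $H^1(\Oh_F[1/S],V(j))$ for $j\gg0$.

Now take $F$ as base field. Then $\Gh\cong\Z_p^2$, and $\Lambda[1/p]$ is a
regular commutative ring of dimension $2$. For a $\Q_p$-representation $W$,
Tate's Euler characteristic formula reads
\begin{equation}\label{euler}
\dim Z^1(W)=m\dim W+\dim H^2(W).
\end{equation}
Since $H^2(\Q_p(2))=0$ by Soul\'e \cite{So1}, the matrix $D$ has rank $e$ on
$\Q_p(2)$, and therefore over $\Lambda$. So $Z^1(\Lambda)[1/p]$ has rank $m$.
It is projective, being the kernel of a map between free modules over a ring
of global dimension $2$. Hence $Z^1(\Lambda)\otimes_\Lambda V(j)$ has
dimension $m\dim V$. Its image in $Z^1(V(j))$ contains the coboundaries and,
for $j\gg0$, maps onto $H^1(V(j))$. Thus $\dim Z^1(V(j))\le m\dim V$, and
(\ref{euler}) gives $H^2(V(j))=0$.

\end{document}
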